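\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}

\begin{document}

\title[Littlewood--Richardson coefficients up to the Horn walls]{Approximate counting and log-concavity of\\ Littlewood--Richardson coefficients, up to the Horn walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, Narayanan showed that the Littlewood--Richardson coefficients of $GL_n$ can be approximated in randomized polynomial time, and are approximately log-concave, when the three weights lie deep inside the Horn cone. There the coefficient is close to a volume. Near the Horn walls, by contrast, one step can change it by an exponential factor.

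We remove every condition on the Horn walls. We give a fully polynomial randomized approximation scheme, with binary input, for all triples of weights whose consecutive parts differ by at least $Cn^8\log n$. This proves a conjecture of Mulmuley and Sohoni for these triples; it remains open for weights closer to the walls of the Weyl chamber. We also show that Okounkov's log-concavity conjecture, which is false in general, holds up to a factor $e^\varepsilon$ whenever the parts of the midpoint are polynomially far apart. Both proofs split a hive into a restricted Kostant partition function and a part that behaves like a volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper concerns two questions about the Littlewood--Richardson coefficients $c_{\lambda\mu}^\nu$. The first is computational. Their positivity can be decided in polynomial time \cite{KT,BI}, while computing them is $\#\mathrm{P}$-complete \cite{Nar06}. Mulmuley and Sohoni conjectured that they can be approximated in randomized polynomial time; see \cite[Section~5]{Nar06}. The second question is Okounkov's conjecture \cite{Ok} that they are log-concave in $(\lambda,\mu,\nu)$, which was disproved by Chindris--Derksen--Weyman \cite{CDW}.

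The closest earlier work on both questions is by Narayanan \cite{Nar13}. He considered a translate of the Horn cone into its own interior, and showed that on such a translate:
\begin{enumerate}
\item the coefficients have a randomized polynomial-time approximation scheme;
\item they are approximately log-concave, with an error that shrinks as the cone is translated further.
\end{enumerate}
His method, following Kannan--Vempala \cite{KV}, compares lattice points with volume. It needs room in all defining inequalities of the hive polytope at once, so it says nothing near any of the Horn walls. Exactly on such a wall the coefficient factors \cite{KTT,DW}. Next to the walls it can be an arbitrary value of the Kostant partition function (Example~\ref{EKostant}).

Our goal is to treat all of the Horn walls simultaneously. A related idea appears in Khare--Matherne--St.~Dizier \cite{KMS}. They write the character of a parabolic Verma module as a restricted Kostant partition function times characters of a Levi subalgebra, and use the log-concavity of such partition functions for \emph{arbitrary} multigraphs. We find an analogous splitting inside a hive, in which the Levi factor is replaced by a volume. We begin with some notation.

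\begin{definition}
Throughout, $n\geq2$. A \emph{triple} $\tau=(\lambda,\mu,\nu)$ consists of weakly decreasing vectors in $\Z^n$ with $\sum_i(\lambda_i+\mu_i)=\sum_i\nu_i$. A \emph{real triple} is defined likewise over $\R$. We write $c(\tau):=c_{\lambda\mu}^\nu$ and
\[
\gap(\tau):=\min_{i<n}\ \min\{\lambda_i-\lambda_{i+1},\ \mu_i-\mu_{i+1},\ \nu_i-\nu_{i+1}\}.
\]
The triples with $c(\tau)>0$ generate the \emph{Horn cone}. Apart from the \emph{chamber walls}, where $\gap(\tau)=0$, its facets are the \emph{Horn walls} \cite{KTW}. Finally, $\rnd{y}$ denotes the coordinatewise nearest integer vector to $y$, with halves rounded up.
\end{definition}

\begin{definition}
An \emph{FPRAS} for a nonnegative quantity is a randomized algorithm that, given $\varepsilon\in(0,1)$, estimates it within relative error $\varepsilon$ with probability at least $3/4$, in time polynomial in $1/\varepsilon$ and the length of the input. All integers are written in binary.
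\end{definition}

\subsection{Restricted Kostant partition functions}

We allow capacities, weights and directed cycles.

\begin{definition}
Let $G$ be a loopless directed multigraph, in which each arc $e$ has a nonnegative integer capacity $u_e$ and a weight $q_e>0$. The \emph{netflow} of a function $x$ on the arcs is the vector of outflow minus inflow at the nodes. The \emph{restricted Kostant partition function} is
\[
K_G(b):=\sum_x\prod_e q_e^{x_e},
\]
summed over the integer vectors $x$ with $0\leq x_e\leq u_e$ and netflow $b$.
\end{definition}

We use two recent results about these functions.

\begin{theorem}\label{Tflows}\hfill
\begin{enumerate}
\item \textup{(Leake--Mohammadi Yekta \cite[Section~3]{LY}.)} If $b^+,b^-,b$ are integer vectors with $b^++b^-=2b$, then $K_G(b)^2\geq K_G(b^+)K_G(b^-)$.
\item \textup{(OpenAI \cite{OAI}.)} There is an FPRAS for the number of nonnegative integer matrices with prescribed row sums, column sums and upper bounds on the entries, zero bounds being allowed. Hence there is an FPRAS for $K_G(b)$ when all $q_e=1$.
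\end{enumerate}
\end{theorem}

Part~(1) is proved in \cite{LY} for all unimodular matrices, by extending an argument of Csikv\'ari--Imolay \cite{CI}. It answers the case of lines in a question of Barvinok \cite{Bar}, and extends the root-direction inequalities of \cite{HMMS,KMS}. The last sentence of part~(2) is a standard reduction. Take a column for each node, and for each arc $e$ a row of sum $u_e$, with $x_e$ in the column of its tail and $u_e-x_e$ in the column of its head. For related algorithms, see \cite{CL,LZ}.

\subsection{Main results}

Below, $C$ is a sufficiently large absolute constant. Hives and rhombi are defined in Section~\ref{Shives}.

\begin{theorem}\label{T1}
There is an FPRAS for $c(\tau)$ on the set of all triples with $\gap(\tau)\geq Cn^8\log n$. For such triples with $c(\tau)>0$, one can also sample an integer hive within total variation distance $\varepsilon$ of uniform, in time polynomial in $1/\varepsilon$ and the input length.
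\end{theorem}

The same splitting gives a form of Okounkov's inequality. Its hypothesis concerns only the midpoint.

\begin{theorem}\label{T2}
Let $0<\varepsilon<1$, and let $\tau^+,\tau^-,\tau$ be triples with $\tau^++\tau^-=2\tau$. If $\gap(\tau)\geq Cn^8\varepsilon^{-3}\log(n/\varepsilon)$, then
\[
c(\tau^+)\,c(\tau^-)\leq e^{\varepsilon}\,c(\tau)^2.
\]
\end{theorem}

Both results rest on the following statement. It is a quantitative version of the theorem of Knutson--Tao that regular boundaries have lifts with only simple degeneracies.

\begin{theorem}\label{T3}
Let $h^*$ maximize the sum of the labels among the real hives with boundary $\tau$. Then the slacks of $h^*$ on any two overlapping rhombi add up to at least $\gap(\tau)/2$.
\end{theorem}

We do not prove the full Mulmuley--Sohoni conjecture: triples near the $3(n-1)$ chamber walls are not covered. Nor do our theorems contain those of \cite{Nar13}, which, far from the Horn walls, need gaps only of order $n^2$, give a strongly polynomial algorithm, and allow convex combinations other than midpoints. What is new here is that the position of $\tau$ relative to the Horn walls is arbitrary. The known counterexamples to exact log-concavity lie on the chamber walls (Example~\ref{ECDW}), which suggests the following.

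\begin{question}
Does $c(\tau^+)c(\tau^-)\leq c(\tau)^2$ hold whenever $\tau^++\tau^-=2\tau$ and $\gap(\tau)>0$?
\end{question}

\subsection*{Organization}

Section~\ref{Shives} recalls hives and rewrites them as flows. Section~\ref{Ssplit} proves Theorem~\ref{T3} and derives the splitting. In Section~\ref{Slc} we compare $c(\tau)$ with a nearly log-concave integral and prove Theorem~\ref{T2}. Section~\ref{Salg} proves Theorem~\ref{T1}, and Section~\ref{Sfail} records what fails near the two kinds of walls.

\section{Background on hives}\label{Shives}

\subsection{Notation}

Subdivide a triangle of side $n$ into $n^2$ small triangles, some pointing up and some pointing down. Orient the small edges so that the boundary of each upward triangle runs clockwise. The boundary of each downward triangle is then also a directed cycle, as is that of the large triangle.

A \emph{labelling} is a real function $h$ on the vertices that vanishes at a fixed corner. It is equivalent to its vector of edge values $x_e:=h(\operatorname{head}e)-h(\operatorname{tail}e)$, which is subject only to having sum zero around each small triangle. Integer labellings correspond to integer edge values. We write $\partial h$ for the $3n$ boundary edge values, read clockwise from the fixed corner. We say that $h$ has \emph{boundary} $\tau$ if
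\[
\partial h=(\lambda_1,\dots,\lambda_n,\ \mu_1,\dots,\mu_n,\ -\nu_n,\dots,-\nu_1).
\]

A \emph{rhombus} $\rho$ is a union of two small triangles sharing an edge, its \emph{diagonal}. There are $3\binom n2$ rhombi. Two distinct rhombi \emph{overlap} if they share a small triangle. The \emph{slack} $s_\rho(h)$ is the sum of the labels at the obtuse vertices of $\rho$ minus the sum at the acute vertices, and $\rho$ is \emph{flat} if its slack is zero. A \emph{hive} is a labelling whose slacks are all nonnegative. The boundary of a hive is a real triple, and we let $P(\tau)$ be the set of hives with boundary $\tau$.

\begin{theorem}[Knutson--Tao \cite{KT}; see Buch \cite{Buch} for this formulation]\label{TKT}\hfill
\begin{enumerate}
\item $P(\tau)$ is a bounded, possibly empty polytope. If $\tau$ is integral, it has exactly $c(\tau)$ integer points.
\item Let $\tau$ be a real triple with $\gap(\tau)>0$, and let $h$ maximize the sum of the labels on $P(\tau)$. Then no two flat rhombi of $h$ overlap.
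\end{enumerate}
\end{theorem}

In particular, the only hive with zero boundary is zero.

\subsection{Hives as flows}

Edge values form a flow on the graph dual to the triangulation; this viewpoint is used in \cite{PV,BI}. In general, the rhombus inequalities are not bounds on the arcs of that graph. We observe that any non-overlapping family of them can be turned into such bounds. The construction is a variant of the elision of crossings in \cite{KT}.

Given a rhombus $\rho$, let $a,b$ be its sides in the upward triangle, with $a$ starting at the head of the diagonal. Let $a',b'$ be the sides parallel to $a,b$ respectively. Then
\begin{equation}\label{Eslack}
s_\rho=x_{a'}-x_a=x_b-x_{b'}.
\end{equation}

Let $Z$ be a set of pairwise non-overlapping rhombi. We define a directed multigraph $\Gamma_Z$. It has a node for each small triangle not covered by $Z$, two nodes $\rho_a,\rho_b$ for each $\rho\in Z$, and a node $\infty$. Its arcs are of two kinds.
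\begin{itemize}
\item Each edge $e$ that is not the diagonal of a member of $Z$ gives an \emph{edge arc}, with value $x_e$. It runs from the upward triangle containing $e$ to the downward one, or to $\infty$ if $e$ is on the boundary. If one of these triangles lies in $\rho\in Z$, we use instead the node $\rho_a$ when $e\in\{a,a'\}$, and $\rho_b$ when $e\in\{b,b'\}$.
\item Each $\rho\in Z$ gives a \emph{slack arc} from $\rho_a$ to $\rho_b$, with value $s_\rho$.
\end{itemize}

\begin{lemma}\label{Lflow}
These values identify labellings with circulations on $\Gamma_Z$, and integer labellings with integer circulations. The slack of every rhombus is a signed sum of at most four arc values.
\end{lemma}

\begin{proof}
Conservation at an uncovered triangle says that its edge values add to zero. Conservation at $\rho_a$ and $\rho_b$ is \eqref{Eslack}, and conservation at $\infty$ follows from that at the other nodes. Conversely, a circulation satisfies $x_a+x_b=x_{a'}+x_{b'}$ for each $\rho\in Z$. The negative of this number is the unique value on the diagonal that makes both triangles of $\rho$ sum to zero. Thus each edge value is a signed sum of at most two arc values, and the last claim follows from \eqref{Eslack}.
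\end{proof}

\section{From hives to restricted Kostant partition functions}\label{Ssplit}

\subsection{Overlapping rhombi cannot both be tight}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\Sigma(h)$ be the sum of the labels. By linear programming duality, there are $y_\rho\geq0$ such that $\Sigma+\sum_\rho y_\rho s_\rho$ depends only on the boundary, and $y_\rho s_\rho(h^*)=0$ for all $\rho$. Let $\mathcal C$ be the cone of all hives, with arbitrary boundary, that are flat on every $\rho$ with $y_\rho>0$. Then $h^*\in\mathcal C$, and each member of $\mathcal C$ maximizes $\Sigma$ among the hives with its own boundary.

Fix overlapping rhombi $\rho,\rho'$, put $g:=s_\rho+s_{\rho'}$, and fix $0<\theta<1$. The function
\[
\Theta(h):=g(h)+\theta\,\|\partial h-\partial h^*\|_\infty
\]
is convex, piecewise linear and nonnegative on $\mathcal C$, so it attains its minimum at some $h\in\mathcal C$. We claim that the boundary of $h$ has gap zero.

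Suppose not, and let $Z$ be the set of flat rhombi of $h$. By Theorem~\ref{TKT}(2), no two members of $Z$ overlap. In particular $g(h)>0$. By Lemma~\ref{Lflow}, $h$ is a circulation supported on the edge arcs of $\Gamma_Z$. Such circulations are spanned by signed cycles, whose values lie in $\{0,\pm1\}$. So some signed cycle $\zeta$ of edge arcs has $g(\zeta)\neq0$. As $\zeta$ is an integer labelling, we may choose its sign so that $g(\zeta)\leq-1$. Moreover $\|\partial\zeta\|_\infty\leq1$, and $\zeta$ is flat on $Z$. Hence for small $t>0$ we have $h+t\zeta\in\mathcal C$ and $\Theta(h+t\zeta)\leq\Theta(h)-t(1-\theta)$, a contradiction.

The claim gives $\|\partial h-\partial h^*\|_\infty\geq\gap(\tau)/2$. Therefore $g(h^*)=\Theta(h^*)\geq\Theta(h)\geq\theta\gap(\tau)/2$. Now let $\theta\to1$.
\end{proof}

\subsection{Thin and thick coordinates}\label{Scoords}

For the rest of the proofs, fix $0<\eta\leq1/100$ and set
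\begin{equation}\label{Eparams}
M:=2n^2,\quad L:=\Big\lceil\frac{4M}{\eta}\Big\rceil,\quad B:=M\log(20L),\quad \kappa:=\Big\lceil\frac{2B}{\eta}\Big\rceil,\quad T:=\Big\lceil\frac{36M^2L\kappa}{\eta}\Big\rceil.
\end{equation}
Thus $T=O(n^8\eta^{-3}\log(n/\eta))$. Fix also a triple $\tau$ with
\[
\gap(\tau)\geq4T\qquad\text{and}\qquad P(\tau)\neq\emptyset.
\]

Call $\rho$ \emph{thin} if $s_\rho<T$ on all of $P(\tau)$, and \emph{thick} otherwise. By Theorem~\ref{T3}, no two thin rhombi overlap; in particular, thick rhombi exist. Let $Z$ be the set of thin rhombi and $k:=|Z|$. Separating a counting problem into small and large coordinates is familiar from contingency tables \cite{CD}. The point here is that the small coordinates form a flow.

Delete $\infty$ and the boundary arcs from $\Gamma_Z$. Prescribing a boundary $\tau'$ then amounts to prescribing a netflow, which is an integer linear function of $\tau'$. Choose a spanning forest of the graph formed by the remaining edge arcs, and root each tree. Let $u\in\R^d$ list the values on the remaining edge arcs outside the forest, and let $z\in\R^k$ list the values on the slack arcs. Let $Q$ be the multigraph, possibly with loops, whose nodes are the trees and whose arcs are the slack arcs. Let $b(\tau')$ be the netflow obtained by summing over each tree. Put $D:=k+d$.

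\begin{proposition}\label{Pcoords}
We have $D\leq M$. For each thick $\rho$ there is an integer linear form $\ell_\rho(\tau';p)$, with $p\in\R^D$, such that:
\begin{enumerate}
\item The coefficients of $p$ in $\ell_\rho$ have absolute value at most $4$.
\item For every triple $\tau'$, the coordinates $(z,u)$ identify $P(\tau')$ with
\[
\{(z,u):\ z\geq0\text{ has netflow }b(\tau')\text{ on }Q,\ \text{ and }\ \ell_\rho(\tau';z,u)\geq0\text{ for all thick }\rho\}.
\]
This identification matches integer points, and $\ell_\rho=s_\rho$ on $P(\tau')$.
\item For every $u\neq0$, some thick $\rho$ has $\ell_\rho(0;0,u)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Deleting a forest arc $e$ separates a set of nodes from the root of its tree. Summing the conservation laws over this set expresses $x_e$ as an integer linear form in $(\tau',z,u)$, in which $z$ and $u$ have coefficients in $\{0,\pm1\}$. These values satisfy conservation at all nodes other than the roots. They satisfy it at the roots if and only if $z$ has netflow $b(\tau')$ on $Q$.

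Substituting these forms into the expression for $s_\rho$ from Lemma~\ref{Lflow} defines $\ell_\rho$, and gives (1) and (2). If (3) failed, $(0,u)$ would be a nonzero hive with zero boundary. Finally, $k\leq n^2/2$, and $d$ is at most the number $\binom{n-1}2$ of interior vertices.
\end{proof}

If $D=0$, each $P(\tau')$ is empty or a single integer point, and Theorems~\ref{T1} and~\ref{T2} are trivial. So we assume $D\geq1$.

For each thick $\rho$, choose a point of $P(\tau)$ maximizing $s_\rho$. Let $p^\circ=(y^\circ,v^\circ)\in\R^k\times\R^d$ be the average of these points. There are at most $M$ of them, so
\begin{equation}\label{Esigma}
\sigma_\rho:=\ell_\rho(\tau;p^\circ)\ \geq\ \frac1M\max_{P(\tau)}s_\rho\ \geq\ \frac TM.
\end{equation}
Keeping these numbers $\sigma_\rho$ fixed, define for any triple $\tau'$ and any $p\in\R^D$
\[
\gamma_{\tau'}(p):=\max_{\rho\text{ thick}}\frac{-\ell_\rho(\tau';p)}{\sigma_\rho},\qquad
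\Phi_{\tau'}(p):=\exp\big(-\kappa\max\{\gamma_{\tau'}(p),0\}\big).
\]
Thus $\Phi_{\tau'}$ equals $1$ exactly where the thick inequalities hold, and it is log-concave jointly in $(\tau',p)$. Put $a:=4M\kappa/T$. By Proposition~\ref{Pcoords}(1), \eqref{Esigma} and \eqref{Eparams},
\begin{equation}\label{Elip}
\kappa\,|\gamma_{\tau'}(p)-\gamma_{\tau'}(p')|\leq a\|p-p'\|_1,\qquad\text{and}\qquad 9aLM\leq\eta.
\end{equation}

\section{Approximate log-concavity of Littlewood--Richardson coefficients}\label{Slc}

\subsection{Smoothing the flow}\label{Ssmooth}

Let $\Lambda(\tau')$ be the set of integer flows $z$ on $Q$ with netflow $b(\tau')$ and $0\leq z_i\leq2T$. We only consider $\tau'$ for which this set is nonempty. By the integrality theorem for flows, $y^\circ$ can be rounded up or down in each coordinate to an element of $\Lambda(\tau)$, so $\tau$ qualifies. Set
\[
q:=\frac L{L+1},\qquad w(t):=\frac{q^{|t|}}{2L+1}\quad(t\in\Z).
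\]
This is the law of the difference of two independent geometric variables of mean $L$. Define
\[
f_{\tau'}(y):=\sum_{z\in\Lambda(\tau')}\prod_{i=1}^kw(y_i-z_i)\quad(y\in\Z^k),\qquad
\varphi_{\tau'}(y):=\log f_{\tau'}(\rnd y)\quad(y\in\R^k).
\]
We also regard $\varphi_{\tau'}$ as a function of $p=(y,v)\in\R^D$. Changing one coordinate of $y\in\Z^k$ by $1$ changes $\log f_{\tau'}$ by at most $1/L$. Since $w(0)\geq w(\pm1)\geq1/(6L)$, the rounding of $y^\circ$ above gives the second of the bounds
\begin{equation}\label{Ephi}
\varphi_{\tau'}\leq0,\qquad \varphi_\tau(y^\circ)\geq-k\log(6L).
\end{equation}

The function $f_{\tau'}$ is a limit of restricted Kostant partition functions, as follows. Form $\widehat Q$ from $Q$ by replacing the $i$th arc, say $\alpha\to\beta$, with:
\begin{itemize}
\item an arc from $\alpha$ to a new node $\alpha_i$, of capacity $2T$ and weight $1$;
\item two arcs $\alpha_i\to\beta$ and $\beta\to\alpha_i$, each of capacity $N$ and weight $q$.
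\end{itemize}
Start from the netflow $b(\tau')$, and for each $i$ add $-y_i$ at $\alpha_i$ and $y_i$ at $\beta$. Call the result $\widehat b(\tau',y)$; it is linear in $(\tau',y)$. If the three new arcs carry $z_i,g_i,g_i'$, then $g_i-g_i'=z_i-y_i$ and $z\in\Lambda(\tau')$. As $\sum_{g-g'=t}q^{g+g'}=q^{|t|}/(1-q^2)$, we get
\begin{equation}\label{EKPF}
f_{\tau'}(y)=(1-q)^{2k}\lim_{N\to\infty}K_{\widehat Q}\big(\widehat b(\tau',y)\big).
\end{equation}

\begin{lemma}\label{Lconcave}
If $\tau^++\tau^-=2\tau$, then for all $y^+,y^-\in\R^k$,
\begin{equation}\label{Emid}
\varphi_\tau\Big(\frac{y^++y^-}2\Big)\geq\frac{\varphi_{\tau^+}(y^+)+\varphi_{\tau^-}(y^-)}2-\frac\eta2.
\end{equation}
Moreover, for all $y,y'\in\R^k$ and $0\leq\theta\leq1$,
\begin{equation}\label{Econc}
\varphi_\tau(\theta y+(1-\theta)y')\geq\theta\varphi_\tau(y)+(1-\theta)\varphi_\tau(y')-\eta.
\end{equation}
\end{lemma}

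\begin{proof}
Choose $\bar y^\pm\in2\Z^k$ with $\|\bar y^\pm-y^\pm\|_\infty\leq1$, and let $\bar y\in\Z^k$ be their midpoint. Theorem~\ref{Tflows}(1) and \eqref{EKPF} give $f_\tau(\bar y)^2\geq f_{\tau^+}(\bar y^+)f_{\tau^-}(\bar y^-)$. The points $\bar y^+,\bar y^-,\bar y$ differ from the roundings of $y^+,y^-,(y^++y^-)/2$ by at most $1$ in each coordinate. Passing to these roundings loses at most $2k/L\leq\eta/2$, which proves \eqref{Emid}.

For \eqref{Econc}, fix $y,y'$ and put
\[
\delta(\theta):=\theta\varphi_\tau(y)+(1-\theta)\varphi_\tau(y')-\varphi_\tau(\theta y+(1-\theta)y').
\]
This is bounded on $[0,1]$. By \eqref{Emid} with $\tau^\pm=\tau$, we have $\delta(\theta)\leq\eta/2+\delta(2\theta)/2$ for $\theta\leq1/2$, and $\delta(\theta)\leq\eta/2+\delta(2\theta-1)/2$ for $\theta\geq1/2$. Hence $\sup\delta\leq\eta$.
\end{proof}

\subsection{Comparison with an integral}

Define
\[
S(\tau'):=\sum_{m\in\Lambda(\tau')\times\Z^d}\Phi_{\tau'}(m),\qquad
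J(\tau'):=\int_{\R^D}\Phi_{\tau'}(p)\,e^{\varphi_{\tau'}(p)}\,dp.
\]
The sum is finite, because Proposition~\ref{Pcoords}(3) makes $\gamma_{\tau'}(z,u)$ grow linearly in $\|u\|_1$ for each of the finitely many $z$.

\begin{proposition}\label{Pcompare}
For every $\tau'$ we have $e^{-\eta}S(\tau')\leq J(\tau')\leq e^\eta S(\tau')$. For $\tau$ itself, $J(\tau)\leq e^{8\eta}c(\tau)$.
\end{proposition}

\begin{proof}
Let $\xi:=(t,0)+U\in\R^D$, where $t_1,\dots,t_k$ have law $w$, the vector $U$ is uniform in $[-\frac12,\frac12]^D$, and all are independent. The densities of the random points $m+\xi$, for $m\in\Lambda(\tau')\times\Z^d$, add up to $e^{\varphi_{\tau'}}$. Thus for measurable $F\geq0$,
\begin{equation}\label{Eunfold}
\int Fe^{\varphi_{\tau'}}=\sum_m\E\,F(m+\xi).
\end{equation}
A geometric variable $G$ of mean $L$ satisfies $\E e^{aG}=(1-L(e^a-1))^{-1}\leq e^{4aL}$, since $aL\leq1/4$. By \eqref{Elip}, it follows that $\E e^{a\|\xi\|_1}\leq e^{8aLk+aD/2}\leq e^\eta$. Jensen's and Markov's inequalities then give
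\begin{equation}\label{Enoise}
\E e^{-a\|\xi\|_1}\geq e^{-\eta},\qquad \Pr(a\|\xi\|_1\leq1)\geq1-\eta.
\end{equation}
The ratio $\Phi_{\tau'}(m+\xi)/\Phi_{\tau'}(m)$ lies between $e^{-a\|\xi\|_1}$ and $e^{a\|\xi\|_1}$. So the first claim follows from \eqref{Eunfold}.

We now drop $\tau$ from the notation. The \textbf{first step} is to show that most of $J$ comes from points where the thick inequalities hold with room to spare. Put
\[
I(r):=\int_{\gamma\leq r}e^\varphi,\qquad\text{so that}\qquad J=\int_0^\infty\kappa e^{-\kappa r}I(r)\,dr.
\]
The function $1+\gamma$ is positively homogeneous in $p-p^\circ$. So for $r\geq0$ and $\theta:=(1-1/\kappa)/(1+r)$, the map $p\mapsto p':=p^\circ+\theta(p-p^\circ)$ carries $\{\gamma\leq r\}$ onto $\{\gamma\leq-1/\kappa\}$. By \eqref{Econc} and \eqref{Ephi},
\[
\varphi(p')\geq\varphi(p)-(1-\theta)k\log(6L)-\eta.
\]
Since $e^{-(1-\theta)}\geq\theta$ and $D+k\log(6L)\leq B$, we obtain
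\[
I(-1/\kappa)\geq e^{-\eta}\theta^BI(r)\geq e^{-\eta}(1-B/\kappa)\,e^{-Br}I(r).
\]
Multiply by $\kappa e^{-(\kappa-B)r}$ and integrate over $r\geq0$. This gives $I(-1/\kappa)\geq e^{-\eta}(1-B/\kappa)^2J\geq(1-2\eta)J$. As $\Phi=1$ on $\{\gamma\leq-1/\kappa\}$,
\begin{equation}\label{Eshell}
\int_{\gamma>-1/\kappa}\Phi e^\varphi\leq2\eta J.
\end{equation}

The \textbf{second step} is to transfer this to lattice points. By Proposition~\ref{Pcoords}(2), the points $m\in\Lambda\times\Z^d$ with $\gamma(m)\leq0$ are exactly the integer hives. So the other points contribute $S-c$ to $S$. If $\gamma(m)>0$ and $a\|\xi\|_1\leq1$, then \eqref{Elip} gives $\gamma(m+\xi)>-1/\kappa$ and $\Phi(m+\xi)\geq\Phi(m)/e$. By \eqref{Eunfold}, \eqref{Enoise} and \eqref{Eshell},
\[
\frac{1-\eta}{e}\,(S-c)\leq2\eta J\leq2\eta e^\eta S.
\]
Since $\eta\leq1/100$, this yields $c\geq(1-6\eta)S\geq e^{-7\eta}S\geq e^{-8\eta}J$.
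\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\eta:=\varepsilon/100$. For $C$ large, the hypothesis gives $\gap(\tau)\geq4T$. We may assume that $c(\tau^+)$ and $c(\tau^-)$ are positive. The average of a hive in $P(\tau^+)$ and one in $P(\tau^-)$ lies in $P(\tau)$. Hence $P(\tau)\neq\emptyset$, and Section~\ref{Scoords} applies to $\tau$.

The same averaging shows that every hive in $P(\tau^\pm)$ has slack less than $2T$ on each member of $Z$. So each integer hive in $P(\tau^\pm)$ contributes $1$ to $S(\tau^\pm)$. By Proposition~\ref{Pcompare}, $c(\tau^\pm)\leq e^\eta J(\tau^\pm)$.

Let $F,F_+,F_-$ be the integrands of $J(\tau),J(\tau^+),J(\tau^-)$. By \eqref{Emid} and the joint log-concavity of $\Phi$,
\[
F\Big(\frac{p^++p^-}2\Big)\geq e^{-\eta/2}\sqrt{F_+(p^+)F_-(p^-)}\qquad\text{for all }p^+,p^-\in\R^D.
\]
The Pr\'ekopa--Leindler inequality (see \cite{Gar}) now gives $J(\tau^+)J(\tau^-)\leq e^\eta J(\tau)^2$. Therefore
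\[
c(\tau^+)c(\tau^-)\leq e^{3\eta}J(\tau)^2\leq e^{19\eta}c(\tau)^2\leq e^\varepsilon c(\tau)^2.\qedhere
\]
\end{proof}

\section{The approximation scheme}\label{Salg}

In this section $\eta:=1/100$, whatever the requested accuracy $\varepsilon$. All parameters in \eqref{Eparams} are then polynomial in $n$, and the hypothesis of Theorem~\ref{T1} gives $\gap(\tau)\geq4T$. We again drop $\tau$ from subscripts.

\subsection{Two subroutines}

\begin{lemma}\label{Loracle}
For $y\in\Z^k$ with $\|y\|_\infty\leq2T$, there is an FPRAS for $f(y)$. One can also sample, within total variation distance $\varepsilon$ and in time polynomial in $n$ and $1/\varepsilon$, from the law $\prod_iw(y_i-z_i)/f(y)$ on $z\in\Lambda(\tau)$.
\end{lemma}

\begin{proof}
We have $|y_i-z_i|\leq4T$ throughout. So taking a finite $N\geq4T$ in \eqref{EKPF} causes relative error at most $kq^{2(N-4T)}$, and a polynomially large $N$ suffices.

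It remains to remove the weights $q$. Let $R$ be a large integer. Subdivide an arc of weight $q$, and let its first half keep the capacity $N$ but have weight $1$. Replace its second half with $(2L+1)R$ parallel arcs of capacity and weight $1$. Adjust the netflows so that this bundle carries $(L+1)R$ units more than the first half. If the first half carries $x\in[0,N]$, the number of ways to fill the bundle is
\[
\binom{(2L+1)R}{(L+1)R+x}=\binom{(2L+1)R}{(L+1)R}\prod_{j=1}^x\frac{LR-j+1}{(L+1)R+j}.
\]
For $R\geq2N^2$, the product lies between $(1-2N^2/R)q^x$ and $q^x$. Taking $R$ polynomially large and applying Theorem~\ref{Tflows}(2) proves the first claim.

The same argument applies when some of the $z_i$ are prescribed. So we can sample $z_1,\dots,z_k$ in turn, estimating the $2T+1$ conditional probabilities at each step.
\end{proof}

The next lemma is the method of Applegate--Kannan \cite{AK}, in the form that we need.

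\begin{lemma}\label{Lwalk}
Let $\mathcal B\subset\Z^D$ be a box with at most $R$ points on each side, and let $\Omega$ be the union of the closed unit cubes centered at its points. Let $W:\mathcal B\to\R_{>0}$ be a function whose values have an FPRAS, and suppose that:
\begin{enumerate}
\item $|\log W(j)-\log W(j')|\leq1$ for neighboring points $j,j'$;
\item there is a concave function $\psi$ on $\Omega$ with $|\psi-\log W(j)|\leq K$ on the cube at $j$, for all $j$.
\end{enumerate}
Then one can estimate $\sum_jW(j)$ within relative error $\varepsilon$, with failure probability at most $\varepsilon$. One can also sample from the law proportional to $W$ within total variation distance $\varepsilon$. The number of steps and calls to the FPRAS, and the inverse accuracy of those calls, are polynomial in $D,R,e^K,1/\varepsilon$.
\end{lemma}

\begin{proof}
We use the isoperimetric inequality for log-concave functions \cite{DF,LS}. If a convex body of diameter $\Delta$ is cut into two parts, the integral of a log-concave function over the cut is at least $1/\Delta$ times its smaller integral over the two parts. Applied to $e^\psi$ on $\Omega$, it gives for each $A\subset\mathcal B$
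\[
\sum_{j\in A,\ j'\notin A,\ j\sim j'}\min\{W(j),W(j')\}\ \geq\ \frac{e^{-2K}}{R\sqrt D}\,\min\{W(A),W(\mathcal B\setminus A)\}.
\]
So the lazy nearest-neighbor Metropolis chain for $W$ has conductance at least $e^{-2K}/(4RD^{3/2})$. By (1), each stationary probability is at least $(Re^R)^{-D}$. The chain therefore mixes in polynomial time from any start \cite{SJ}. Estimating $W$ within relative error $\delta$, with failure probability $\delta$, changes the law of each step by $O(\delta)$. Thus an inverse polynomial $\delta$ suffices.

The same holds for $W^\theta$ whenever $0\leq\theta\leq1$. Fix $j_0\in\mathcal B$, and put $A_i:=\sum_j(W(j)/W(j_0))^{i/(DR)}$ for $0\leq i\leq DR$. Then $A_0=|\mathcal B|$. The ratio $A_{i+1}/A_i$ is the mean, under the law proportional to $W^{i/(DR)}$, of a function with values in $[1/e,e]$. Estimating these ratios and $W(j_0)$ gives $\sum_jW(j)$.
\end{proof}

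\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Linear programming decides whether $P(\tau)$ is empty, in which case we return $0$. Otherwise it finds $Z$, $p^\circ$ and the $\sigma_\rho$ in polynomial time.

The \textbf{first step} is to rescale the thick directions, which may be exponentially long. By Proposition~\ref{Pcoords}(3), the forms $\bar\ell_\rho(v):=\ell_\rho(0;0,v)/\sigma_\rho$ span the dual of $\R^d$. Choose a basis among them. As long as some form has a coefficient of absolute value greater than $2$ in this basis, exchange it with the corresponding basis element. Each exchange at least doubles the absolute determinant, so the process stops in polynomial time. Let $x\in\R^d$ list the values of the final basis on $v-v^\circ$. Then
\begin{equation}\label{Espanner}
|\bar\ell_\rho(v-v')|\leq2\|x-x'\|_1\qquad\text{for all thick }\rho.
\end{equation}
Suppose $(z,u)\in P(\tau)$ and $\rnd v=u$. By \eqref{Esigma} and Proposition~\ref{Pcoords}(1),
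\[
\sigma_\rho\,|\bar\ell_\rho(v-v^\circ)|\leq|\ell_\rho(\tau;z,u)-\sigma_\rho|+4\|z-y^\circ\|_1+4\|v-u\|_1\leq M\sigma_\rho+4kT+2d.
\]
The right side is at most $6M^2\sigma_\rho$. Hence $\|x\|_\infty\leq6M^2$ for every such $v$.

The \textbf{second step} is to discretize the integrand of $J$. Cut $\R^D$ into \emph{cells}, on which $j:=(\rnd y,\rnd{2\kappa Mx})$ is constant. All cells have the same volume $\omega$, a computable rational number. Let $\mathcal B$ be the box of indices $j=(\bar y,\bar x)$ with $\|\bar y\|_\infty\leq2T$ and $\|\bar x\|_\infty\leq12\kappa M^3$. Let $p_j$ be the center of the cell $j$, and put
\[
W(j):=f(\bar y)\,\Phi(p_j).
\]
By \eqref{Elip} and \eqref{Espanner}, $|\log\Phi-\log\Phi(p_j)|\leq1$ on the cell $j$. So Proposition~\ref{Pcompare} gives
\begin{equation}\label{Emass}
\omega\sum_{j\in\mathcal B}W(j)\leq eJ(\tau)\leq e^{1+8\eta}c(\tau).
\end{equation}

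We check that Lemma~\ref{Lwalk} applies, in the affine coordinates $(y,2\kappa Mx)$. The values of $W$ have an FPRAS by Lemma~\ref{Loracle}. Between neighbors, $\log W$ changes by at most $\max\{a+1/L,1/M\}\leq1$. The function $H:=\log\Phi+\varphi$ is within $2$ of $\log W(j)$ on the closed cell $j$, and by \eqref{Econc} it is concave up to an additive error $\eta$.

Let $\psi$ be the least concave majorant of $H$ on $\Omega$. By Carath\'eodory's theorem, $\psi$ is a supremum of convex combinations of at most $D+2$ values of $H$. Combining these two at a time along a balanced binary tree gives $H\leq\psi\leq H+\eta\lceil\log_2(D+2)\rceil$. So we may take $K=2+\eta\lceil\log_2(D+2)\rceil$, and $e^K$ is polynomial in $n$.

The \textbf{third step} removes the error in \eqref{Emass} by rejection. Consider the following trial.
\begin{enumerate}
\item Draw $j=(\bar y,\bar x)\in\mathcal B$ with probability proportional to $W(j)$.
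\item Draw a uniform point $(y,v)$ of the cell $j$, and put $u:=\rnd v$.
\item Draw $z\in\Lambda(\tau)$ with probability $\prod_iw(\bar y_i-z_i)/f(\bar y)$.
\item If $(z,u)$ is a hive and $a\|\bar y-z\|_1\leq1$, output it with probability $e^{-3}/\Phi(p_j)$. Otherwise output nothing.
\end{enumerate}
The number in (4) is at most $1$. Indeed, $\Phi(z,u)=1$, so $\log\Phi(y,v)\geq-1-aD/2\geq-2$ by \eqref{Elip}, and hence $\log\Phi(p_j)\geq-3$.

Fix an integer hive $(z,u)$. Every point $(y,v)$ with $\rnd v=u$ and $a\|\rnd y-z\|_1\leq1$ lies in a cell indexed by $\mathcal B$, by the first step and the bound $1/a\leq T$. On multiplying the probabilities in (1)--(4), the factors $f(\bar y)$ and $\Phi(p_j)$ cancel. So this hive is output with probability exactly
\[
\frac{e^{-3}\,\pi}{\omega\sum_jW(j)},\qquad\text{where}\quad \pi:=\sum_{t\in\Z^k,\ a\|t\|_1\leq1}\ \prod_iw(t_i).
\]
This does not depend on the hive, so a successful trial is uniform. The number $\pi$ can be computed by dynamic programming, and $\pi\geq1-\eta$ by \eqref{Enoise}, since $|t_i|$ has the same bound on its exponential moment as was used there. By \eqref{Emass}, the success probability $p_{\rm suc}$ is at least $(1-\eta)e^{-4-8\eta}>1/100$, and
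\begin{equation}\label{Efinal}
c(\tau)=\frac{e^3\,\omega\,p_{\rm suc}}{\pi}\sum_{j\in\mathcal B}W(j).
\end{equation}

By Lemmas~\ref{Loracle} and~\ref{Lwalk}, a trial can be simulated in polynomial time within any inverse polynomial total variation distance. Here $v$ and the exponentials need only polynomially many bits. Then $O(\varepsilon^{-2})$ trials estimate $p_{\rm suc}$, and Lemma~\ref{Lwalk} estimates the sum in \eqref{Efinal}. This is the FPRAS. The first success among $O(\log(2/\varepsilon))$ trials gives the sampler.
\end{proof}

\section{Two instances of failure near the walls}\label{Sfail}

We close by explaining why a flow is needed near the Horn walls, and why some hypothesis on the gap is needed in Theorem~\ref{T2}.

\subsection{Failure of smoothness near the Horn walls}

\begin{example}\label{EKostant}
Let $\beta=\sum_im_i\alpha_i$ be a nonnegative integer combination of the simple roots of $GL_n$. Suppose that consecutive parts of $\lambda$ and of $\mu$ differ by at least $3\max_im_i$. In Steinberg's formula for $c_{\lambda\mu}^{\lambda+\mu-\beta}$, only the term indexed by the two identity permutations is nonzero. Hence this coefficient equals the Kostant partition function $K(\beta)$.

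The gaps can be taken arbitrarily large, so every value of $K$ occurs among the triples of Theorem~\ref{T1}. Taking $\beta=0$ and $\beta=\alpha_1+\cdots+\alpha_{n-1}$ gives two triples that differ by moving one box, with coefficients $1$ and $2^{n-2}$. Thus large gaps do not make $c$ vary slowly. \qed
\end{example}

\subsection{Failure of log-concavity on the chamber walls}

\begin{example}\label{ECDW}
Let $\tau_m$ be the triple with $\lambda=\mu=(3^m,2^m,1^m,0^m)$ and $\nu=(4^m,3^{2m},2^m)$. Chindris--Derksen--Weyman \cite{CDW} showed that
\[
c(\tau_m)=\binom{m+2}2,\qquad c(2\tau_m)=\binom{m+5}5.
\]
So $c(0)c(2\tau_m)/c(\tau_m)^2\to\infty$. Without a hypothesis on the gap, Theorem~\ref{T2} therefore fails with any constant in place of $e^\varepsilon$. \qed
\end{example}

When the gap is small, thin rhombi can overlap and Lemma~\ref{Lflow} no longer applies. This is the obstacle to extending the present proof of Theorem~\ref{T1} to all triples.

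\end{document}
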